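\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Cat}{{\sf Cat}}
\newcommand{\Sch}{{\sf Sch}}
\newcommand{\Ass}{{\sf Ass}}
\newcommand{\Sev}{{\sf Sev}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Severi strata and rational associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

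\begin{abstract}
Let $a<b$ be coprime. By work of Beauville and of Fantechi, G\"ottsche, and van Straten, the $\delta$-constant stratum of the plane curve singularity $Y^a=X^b$ has multiplicity equal to a rational Catalan number. The same number counts the facets of the rational associahedron $\Ass(a,b)$. We prove that the tangent cone of this stratum is Cohen-Macaulay and has the same $h$-vector as $\Ass(a,b)$. This determines the entire Hilbert-Samuel function of the stratum and gives the rational Narayana numbers a meaning in deformation theory. The proof resolves the tangent cone by differential forms supported on curves with cusps. As a corollary, the Alexander duality between $\Ass(a,b)$ and $\Ass(b-a,b)$ proved by Rhoades has a geometric counterpart, which is the projective duality of plane curves.
\end{abstract}

\keywords{associahedron, Narayana number, Severi stratum, tangent cone, Cohen-Macaulay ring}
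\maketitle

\section{Introduction}
\label{Introduction}

For coprime positive integers $a<b$, the \term{rational associahedron} $\Ass(a,b)$ is a simplicial complex whose faces are certain dissections of a $(b+1)$-gon. It was defined by Armstrong, Rhoades, and Williams \cite{ARW}, who proved that it is shellable of dimension $a-2$ and that its $h$-polynomial is
\begin{equation}
\label{narayana}
h_{a,b}(q)=\sum_{j=0}^{a-1}\frac1a\binom{a}{j+1}\binom{b-1}{j}q^j .
\end{equation}
The coefficients are the \term{rational Narayana numbers}. Their sum is the \term{rational Catalan number} $\Cat(a,b)=\frac{1}{a+b}\binom{a+b}{a}$, and the last of them is $\Cat(a,b-a)$. Rhoades \cite{Rhoades} explained the symmetry of this last number by showing that $\Ass(a,b)$ and $\Ass(b-a,b)$ are Alexander dual. He also asked for a topological meaning of the step $(a,b)\mapsto(a,a+b)$ of the Euclidean algorithm.

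Rational Catalan numbers had appeared earlier in algebraic geometry. For $a\ge2$, the singularity $Y^a=X^b$ has delta invariant $\delta=(a-1)(b-1)/2$ and a miniversal deformation with base $\CC^{2\delta}$. Its \term{$\delta$-constant stratum}, or smallest \term{Severi stratum}, is the reduced germ $\Sev(a,b)\subset\CC^{2\delta}$ over which the delta invariants of the singular points of the fiber add up to $\delta$. It has dimension $\delta$, and it is the local model for the family of curves of fixed geometric genus near a curve with this singularity. Fantechi, G\"ottsche, and van Straten \cite{FGS} showed that its multiplicity is $\Cat(a,b)$. This is the weight which Beauville \cite{Beauville} attached to the singularity in the count of rational curves on K3 surfaces.

The multiplicity is the degree of the tangent cone, and much less is known about the cone itself. Diaz and Harris \cite{DH} proved that its support is a linear space, so all of the information lies in its nonreduced structure. The stratum was shown to be Cohen-Macaulay for $a=2$ by Givental \cite{Givental}, and for $(a,b)=(3,4)$ and $(3,5)$ by Cadman, Mond, and van Straten \cite{CMS}. We know of no earlier formula, proved or conjectured, for its Hilbert-Samuel function for general $a$ and $b$. Our main result is that this function is given by the rational associahedron.

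\begin{theorem}
\label{main}
Let $1<a<b$ be coprime. The tangent cone of $\Sev(a,b)$ is Cohen-Macaulay, and its Hilbert series is
\[
\frac{h_{a,b}(q)}{(1-q)^{\delta}} ,
\]
where $h_{a,b}(q)$ is the $h$-polynomial of $\Ass(a,b)$.
\end{theorem}

Setting $q=1$ in the numerator recovers the multiplicity. Passing to an Artinian reduction shows that the ideal of the tangent cone is generated in degrees at most $a$, and that it contains one independent quadric for each pair of vertices of $\Ass(a,b)$ which is not an edge.

We deduce Theorem~\ref{main} from a statement about two polynomials in one variable. Let $x(t)$ and $y(t)$ be general monic polynomials of degrees $a$ and $b$. The curve $t\mapsto(x(t),y(t))$ has an implicit equation $Y^a-X^b+\cdots=0$, whose coefficients are polynomials in the coefficients of $x$ and $y$. Let $R(a,b)$ be the $\CC$-algebra which they generate, and let $\mm$ be the maximal ideal corresponding to the curve $(t^a,t^b)$.

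\begin{theorem}
\label{polynomial}
Let $a<b$ be coprime positive integers. The ring $\gr_\mm R(a,b)$ is Cohen-Macaulay with Hilbert series $h_{a,b}(q)/(1-q)^{a+b-1}$. For all $p\ge1$,
\[
\dim_\CC R(a,b)/\mm^p=\frac1p\binom{a+p-1}{a}\binom{b+p-1}{b}.
\]
\end{theorem}

Dividing $\gr_\mm R(a,b)$ by $b$ explicit linear forms gives a Cohen-Macaulay ring $\overline T(a,b)$ with exactly the Hilbert series of the face ring of $\Ass(a,b)$. For the face ring, the degree zero part of the top local cohomology is the reduced cohomology $\widetilde H^{a-2}(\Ass(a,b))$. Let $\HH(a,b)$ be the corresponding space for $\overline T(a,b)$. For coprime $a$ and $c$, let $A(a,c)$ be the coordinate ring of the finite scheme of solutions of $x^c=y^a$ in monic polynomials $x,y$ of degrees $a,c$, each with roots summing to zero. This is the ring of dimension $\Cat(a,c)$ studied in \cite{FGS}. The following is the analog for Severi strata of Rhoades' duality.

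\begin{corollary}
\label{duality}
Let $a<b$ be coprime positive integers. There is a natural isomorphism $\HH(a,b)\cong A(a,b-a)$. Projective duality of plane curves induces an isomorphism $\HH(a,b)\cong\HH(b-a,b)$, and the residue pairing of $A(a,b-a)$ makes these two spaces dual to each other.
\end{corollary}

The Euclidean step appears here as well: the isomorphism $\HH(a,a+b)\cong A(a,b)$ comes from blowing up a point of the plane.

All of these results rest on one resolution. The ring $R=R(a,b)$ lies in the polynomial ring $\OO$ of functions on the space of parametrizations. Let $\Omega^k$ be the module of K\"ahler $k$-forms of $\OO$ relative to $R$. We will identify it with the coordinate ring of the space of curves with $k$ marked cusps.

\begin{proposition}
\label{resolution}
The de Rham complex
\[
0\to R\to\Omega^0\to\Omega^1\to\cdots\to\Omega^{a-1}\to0
\]
is exact. It remains exact when every term is replaced by its $\mm$-adic associated graded module.
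\end{proposition}

The second assertion is the one which controls the tangent cone. To prove it, we degenerate the de Rham differential to multiplication by a single $1$-form. The resulting complex can be filtered by the degree of a greatest common divisor, and its layers are elementary. The same argument on the universal curve then identifies the kernel of the first differential, together with its filtration.

Here is the plan of the paper. \textbf{Section~\ref{Background}} collects facts about graded rings and complexes, including the degeneration (Lemma~\ref{deform}). \textbf{Section~\ref{Curves}} introduces coordinates on $R$, and \textbf{Section~\ref{Forms}} computes the modules $\Omega^k$. In \textbf{Section~\ref{Factors}} we prove exactness in positive degrees, and in \textbf{Section~\ref{Kernel}} we treat degree zero. \textbf{Section~\ref{Cones}} contains the proofs of the four statements above. \textbf{Section~\ref{Closing}} lists some open questions.

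\section{Background on graded rings and complexes}
\label{Background}

We work over $\CC$ and refer to \cite{BH} for commutative algebra. Let $\mm$ be a maximal ideal of a ring $R$ and let $M$ be an $R$-module. We write $\gr M=\gr_\mm M=\bigoplus_{p\ge0}\mm^pM/\mm^{p+1}M$, and we write $c^*$ for the class of $c\in\mm$ in $\mm/\mm^2$. The \term{tangent cone} at $\mm$ is $\Spec\gr R$. If $\mm M=(c_1,\dots,c_m)M$ for an $M$-regular sequence $c_1,\dots,c_m\in\mm$, then by \cite[Theorem 1.1.8]{BH}
\begin{equation}
\label{ulrich}
\gr M\cong(M/\mm M)[c_1^*,\dots,c_m^*],
\end{equation}
with the $c_i^*$ acting as independent variables.

The face ring $\CC[\Delta]$ of a shellable complex $\Delta$ of dimension $m-1$ is Cohen-Macaulay with Hilbert series $h_\Delta(q)/(1-q)^m$. By Hochster's formula, the degree zero part of its $m$-th local cohomology is $\widetilde H^{m-1}(\Delta;\CC)$; see \cite[Chapter 5]{BH}. These facts serve only to compare our rings with $\Ass(a,b)$.

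A bounded cochain complex $K=(K^0\to K^1\to\cdots)$ is \term{acyclic} if $H^k(K)=0$ for all $k>0$.

\begin{lemma}
\label{basic}
Let $K$ be a complex of graded modules whose degrees are bounded below.
\begin{enumerate}
\item Let $\varphi$ be a homogeneous ring element of positive degree which is a nonzerodivisor on every $K^k$. Then $K$ is acyclic if and only if $K/\varphi K$ is. In that case $H^0(K/\varphi K)=H^0(K)/\varphi H^0(K)$.
\item Let $K=\FF^0\supseteq\FF^1\supseteq\cdots$ be a filtration by graded subcomplexes which reaches zero in each degree. If the associated graded complex is acyclic, then every $\FF^p$ is acyclic and $H^0(\FF^p/\FF^{p+1})=H^0(\FF^p)/H^0(\FF^{p+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from long exact sequences. For the ``if'' direction of (1), multiplication by $\varphi$ is surjective on $H^k(K)$ for $k>0$, so this module has no lowest nonzero degree. For (2), use descending induction on $p$ in each degree.
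\end{proof}

Our main tool is a finite dimensional form of Witten's deformation of the de Rham complex \cite{Witten}.

\begin{lemma}
\label{deform}
Let $(K,d)$ be a complex of finite dimensional vector spaces. Let $u$ be a nilpotent operator on $K$ which preserves each $K^k$, and suppose that $e=d\circ u-u\circ d$ commutes with $u$. If $(K,e)$ is an acyclic complex, then so is $(K,d)$.
\end{lemma}

\begin{proof}
For $\lambda\neq0$ we have $e+\lambda d=\lambda\exp(-u/\lambda)\circ d\circ\exp(u/\lambda)$. So $e+\lambda d$ and $d$ have the same rank on each $K^k$. For small $\lambda$ this rank is at least the rank of $e$. Therefore $\dim H^k(K,d)\le\dim H^k(K,e)$.
\end{proof}

\section{Polynomial curves}
\label{Curves}

When $a=1$, the ring $R(a,b)$ is a polynomial ring in $b$ variables and $\overline T(a,b)=\CC$. We therefore fix coprime integers $1<a<b$, and we set
\[
n=a+b-1.
\]
Translating $t$ does not change the implicit equation, so we may take
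\[
x=t^a+u_2t^{a-2}+\cdots+u_a,\qquad y=t^b+v_1t^{b-1}+\cdots+v_b .
\]
Let $\OO=\CC[u_2,\dots,u_a,v_1,\dots,v_b]$. We give $t$ \term{weight} $1$ and give $u_i$ and $v_i$ weight $i$. A prime denotes $d/dt$. An equation between polynomials in $t$ always stands for the equations between their coefficients.

\begin{defn}
View $\OO[t]$ as a free $\OO[X]$-module with $X$ acting by $x$. The \term{implicit equation} $F(X,Y)$ is the characteristic polynomial of multiplication by $y$. The ring $R=R(a,b)\subseteq\OO$ is generated by the coefficients of $F$, and $\mm\subset R$ is the ideal spanned by the elements of positive weight. We put $I=\mm\OO$ and $A=\OO/I$.
\end{defn}

By homogeneity, $F$ is the sum of $Y^a-X^b$ and a combination of the monomials $X^iY^j$ with $ia+jb<ab$.

\begin{example}
Let $(a,b)=(2,2k+1)$ and write $y=P_0(x)+tP_1(x)$. Then
\[
F=(Y-P_0(X))^2-(X-u_2)P_1(X)^2 .
\]
Up to an affine factor, $\Spec R$ is the variety of monic polynomials of degree $2k+1$ with $k$ double roots. The complex $\Ass(2,2k+1)$ consists of $k+1$ points, and $h_{2,2k+1}(q)=1+kq$.
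\end{example}

It is easier to work with the Puiseux expansion at infinity than with $F$. Let $z=t+\cdots$ be the $a$-th root of $x$ in $\OO((t^{-1}))$. Then $\OO((t^{-1}))=\OO((z^{-1}))$, and we can write
\[
y=\sum_{j\ge0}c_jz^{b-j},
\]
where $c_0=1$ and $c_j\in\OO$ has weight $j$. We also use the polynomial
\[
w=axy'-bx'y=\sum_{j=1}^nw_jt^{n-j}.
\]

\begin{lemma}
\label{coordinates}
The following statements hold.
\begin{enumerate}
\item The algebra $R$ is generated by $c_1,c_2,\dots$.
\item For $k\le n$ we have $(c_1,\dots,c_k)\OO=(w_1,\dots,w_k)\OO$. For $k=n$ this ideal is $I$.
\item The ring $\OO$ is finite over $R$, and the map $\Spec\OO\to\Spec R$ is bijective on closed points.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(z^a,Y)=\prod_{\zeta^a=1}\big(Y-\sum_jc_j(\zeta z)^{b-j}\big)$, so $R\subseteq\CC[c_1,c_2,\dots]$. The polynomial $z^{-ab}F(z^a,z^bY)$ has coefficients in $R[[z^{-1}]]$ and reduces to $Y^a-1$ modulo $z^{-1}$. By Hensel's lemma its root $\sum_jc_jz^{-j}$ lies in $R[[z^{-1}]]$. This proves (1).

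Substituting $x=z^a$ and the expansion of $y$ gives $w=-az'\sum_{j\ge1}jc_jz^{n-j}$. So for every $j\ge1$, the coefficient of $t^{n-j}$ in $w$ is congruent to $-ajc_j$ modulo $(c_1,\dots,c_{j-1})$. This coefficient is zero for $j>n$, which proves (2).

At a point where $I$ vanishes we have $y^a=x^b$. By coprimality $x$ and $y$ are then powers of one linear polynomial, which must be $t$. So $A$ is finite dimensional and $\OO$ is finite over $R$. Coprimality also shows that every map $t\mapsto(x,y)$ is the normalization of its image. Two such maps with the same image differ by a substitution $t\mapsto\lambda t+\mu$. Monicity forces $\lambda=1$, and the missing term of $x$ forces $\mu=0$.
\end{proof}

The equations $y=z^b$, $y^a=x^b$, and $w=0$ all define the ideal $I$, which contains $c_1=v_1$. So $A$ is the ring $A(a,b)$ of the introduction, and it is a complete intersection.

\section{Differential forms}
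\label{Forms}

We will meet the following construction over several rings.

\begin{defn}
Let $S$ be a $\CC$-algebra and let $f_1,\dots,f_m\in S[t]$. With a new variable $r$, define
\[
\KK(S;f_1,\dots,f_m)=\textstyle\bigwedge_S^\bullet\big(S[r]/(f_1(r),\dots,f_m(r))\big).
\]
Let $\varepsilon\in\KK^1$ be the class of the polynomial $1$. We regard $\KK$ as a complex with differential $\varepsilon\wedge$.
\end{defn}

This construction commutes with any change of the ring $S$. Its terms parametrize common factors. Let $D$ be a monic polynomial of degree $k$ with indeterminate coefficients, and write $S[D]$ for the polynomial ring over $S$ on those coefficients. We use the same notation for other general polynomials. The condition $D\mid f$ stands for the vanishing of the remainder of $f$ modulo $D$.

\begin{lemma}
\label{exterior}
There is an isomorphism of $S$-modules
\[
\KK^k(S;f_1,\dots,f_m)\cong S[D]/(D\mid f_1,\ \dots,\ D\mid f_m).
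\]
It is compatible with changing $S$ and with enlarging the ideal $\mathfrak a=(f_1,\dots,f_m)$.
\end{lemma}

\begin{proof}
Write $D=\prod_{j=1}^k(t-r_j)$, so that $S[D]$ is the ring of symmetric polynomials in the $r_j$. Send $g_1\wedge\cdots\wedge g_k$ to $\det(g_i(r_j))/\det(r_j^{i-1})$. This identifies $\bigwedge^kS[r]$ with $S[D]$. The ratio is also the determinant of the coefficient matrix of the remainders of $g_1,\dots,g_k$ modulo $D$.

We must find the image of $\mathfrak a\wedge\bigwedge^{k-1}S[r]$. Before the division, this image consists of the antisymmetrizations of the elements of $\mathfrak a(r_1)S[r_1,\dots,r_k]$. So it is an ideal of $S[D]$. It is contained in the ideal generated by the coefficients of the remainders of the elements of $\mathfrak a$. It contains each such coefficient, as we see by letting $g_2,\dots,g_k$ be all but one of $1,r,\dots,r^{k-1}$.
\end{proof}

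Let $\Omega^1_\OO$ be the free $\OO$-module of ordinary $1$-forms. We write $\partial$ for the ordinary exterior derivative, which acts on polynomials in $t$ coefficientwise. Put $N=\sum_j\OO\,\partial c_j$. The relative de Rham complex of $\OO$ over $R$ is $\Omega=\bigwedge^\bullet_\OO(\Omega^1_\OO/N)$. Its differential $d$ is $R$-linear and preserves weights.

The chain rule gives
\begin{equation}
\label{variation}
x'\,\partial y-y'\,\partial x=x'\sum_{j\ge1}z^{b-j}\,\partial c_j=az'\sum_{j\ge1}z^{n-j}\,\partial c_j .
\end{equation}
The left side is a polynomial in $t$ of degree at most $n-1$. As in Lemma~\ref{coordinates}, it follows that $N$ is generated by the coefficients of this polynomial, and also by $\partial c_1,\dots,\partial c_n$.

\begin{lemma}
\label{one-forms}
Let $C=\OO[r]/(x'(r),y'(r))$. There is a surjective $\OO$-linear map $\kappa:\Omega^1_\OO\to C$ with kernel $N$ such that $\kappa(\partial x)=x'(t)/(t-r)$ in $C[t]$. Hence $\Omega\cong\KK(\OO;x',y')$ as algebras, and $d(u_2/a)=\varepsilon$.
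\end{lemma}

\begin{proof}
Divide $y'\partial x$ by $x'$ with remainder. The relation $x'\partial y=y'\partial x$ says that $\partial y$ equals the quotient and that the remainder is zero. The first condition eliminates the generators $\partial v_i$. So $\Omega^1$ is the quotient of $\bigoplus_i\OO\,\partial u_i$ by the coefficients of the remainder.

Let $B(t,r)=(x'(t)-x'(r))/(t-r)$. Its coefficient of $t^{a-i}$ is $ar^{i-2}$ plus lower powers of $r$. So $\partial x\mapsto B$ identifies $\bigoplus_i\OO\,\partial u_i$ with $\OO[r]/(x'(r))$ and sends $\partial u_2$ to $a$. Over this ring $(t-r)B=x'(t)$, so the remainder of $y'(t)B$ modulo $x'(t)$ is $y'(r)B$. The coefficients of $y'(r)B$ span the ideal $(y'(r))$.
\end{proof}

From now on we identify $\Omega^1$ with $C$. By Lemma~\ref{exterior}, the module $\Omega^k$ is isomorphic to
\[
\OO_k=\OO[D]/(D\mid x',\ D\mid y'),
\]
the coordinate ring of the space of curves with $k$ marked cusps. It is zero for $k\ge a$. Put $A_k=\OO_k/I\OO_k$ and $G=\gr_\mm\Omega$. Let $\omega=\sum_{j=1}^n\omega_jt^{n-j}$ be a polynomial with $n$ indeterminate coefficients, where $\omega_j$ has weight $j$.

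\begin{lemma}
\label{graded-forms}
Let $0\le k\le a-1$.
\begin{enumerate}
\item The ring $\OO_k$ is a polynomial ring in $n-k$ variables. The ideal $I\OO_k$ is generated by the regular sequence $c_1,\dots,c_{n-k}$.
\item We have $G^k\cong A_k[c_1^*,\dots,c_{n-k}^*]$, and the dimension of $A_k$ is
\[
\Sch_k=\frac{(n-k)!}{ab\,k!\,(a-1-k)!\,(b-1-k)!}.
\]
\item There is an isomorphism of algebras $G\cong\KK(A[\omega];x',y',\omega)$ which respects $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x'=aD\alpha$ and $y'=bD\beta$ with $\alpha$ and $\beta$ monic. The ring $\OO_k$ is generated by $u_a$, $v_b$, and the coefficients of $D,\alpha,\beta$. The only relation is that the roots of $D\alpha$ sum to zero, and it removes one variable of weight $1$. Thus $\OO_k$ is a polynomial ring in $n-k$ variables, and the product of their weights is the denominator of $\Sch_k$.

Over $\OO_k$ the monic polynomial $D$ divides $w$. So all of the $w_j$ lie in the ideal generated by the first $n-k$ of them. By Lemma~\ref{coordinates} we get $I\OO_k=(c_1,\dots,c_{n-k})$. This ideal has finite codimension because $\OO_k$ is finite over $\OO$, so its generators form a regular sequence. This proves (1). Part (2) follows from \eqref{ulrich} and the weighted B\'ezout theorem.

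For (3), identify $G^0$ with $A[\omega]$ by sending $\omega_j$ to the class of $w_j$ in $I/I^2$. The module $G^1$ is a quotient of $G^0[r]$ in which $x'(r)$, $y'(r)$, and $\omega(r)$ vanish. This gives a surjection $\KK(A[\omega];x',y',\omega)\to G$. By Lemma~\ref{exterior}, the $k$-th term of the source is the polynomial ring over $A_k$ on the $n-k$ coefficients of $\omega/D$. By (2) the two sides have the same Hilbert function.
\end{proof}

The numbers $\Sch_k$ are the \term{rational Schr\"oder numbers} of \cite{ALW}, up to indexing. The space $A_k$ is the module of K\"ahler $k$-forms of $A$, which Gorsky \cite{Gorsky} related to representations of rational Cherednik algebras. Differentials on these spaces are studied in \cite{GORS}. They form the degree zero part of $G$, and we need all degrees.

\section{Common factors}
\label{Factors}

In this section we prove that $G$ is acyclic. The ring $A$ is nonreduced, so we replace it by a reduced ring in which $x'$ and $y'$ are no longer required to be derivatives. We treat two cases together. In each case $f$ is monic of some degree $m$.

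\begin{itemize}
\item[(I)] The ring $S$ is $\CC[f,g]$, where $g$ has degree greater than $m$ and all of its coefficients are indeterminates.
\item[(II)] The ring $S$ is $Q=\CC[f,g,x,y]/(xg=yf)$, where $f,g,x,y$ are general monic polynomials of degrees $m=a-1$, $b-1$, $a$, and $b$. Here $x$ is allowed a term $u_1t^{a-1}$.
\end{itemize}

For $0\le j\le m$, let $S_j$ be $\CC[\Delta,\alpha,\beta]$ in case (I) and $\CC[\Delta,\alpha,\beta,E]$ in case (II). The polynomials $\Delta,\alpha,E$ are monic of degrees $j$, $m-j$, and $j+1$. The polynomial $\beta$ has degree $\deg g-j$ and is monic in case (II) only. The substitution
\[
f=\Delta\alpha,\qquad g=\Delta\beta,\qquad x=E\alpha,\qquad y=E\beta
\]
defines a map of complexes
\[
\pi_j:\KK(S;f,g)\to\KK(S_j;\Delta).
\]
In case (I), here and below, $x$, $y$, and $E$ are to be omitted. Let $\Res(\alpha,\beta)$ be the product of the values of $\beta$ at the roots of $\alpha$. The next lemma is a variant of Pragacz's description of the ideals of common factors \cite{Pragacz}. Its proof uses Sylvester's interpolation sums; see \cite{LP}.

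\begin{lemma}
\label{filtration}
Put $\FF_j=\bigcap_{i>j}\ker\pi_i$. Then $0=\FF_{-1}\subseteq\FF_0\subseteq\cdots\subseteq\FF_m=\KK(S;f,g)$, and $\pi_j$ induces an isomorphism
\[
\FF_j/\FF_{j-1}\cong\Res(\alpha,\beta)\cdot\KK(S_j;\Delta).
\]
In case (II), the ring $\KK^k(Q;f,g)$ is Cohen-Macaulay of dimension $n$ for $0\le k\le m$.
\end{lemma}

\begin{proof}
Fix $k\le m$. By Lemma~\ref{exterior}, $\KK^k(S;f,g)$ is the coordinate ring of the scheme $V$ of tuples $(D,f_1,g_1,x,y)$ with $xg_1=yf_1$, where $f=Df_1$ and $g=Dg_1$. Likewise, for $j\ge k$, the ring $\KK^k(S_j;\Delta)$ is the coordinate ring of the affine space $V_j$ of tuples $(D,D_1,\alpha,\beta,E)$, where $\Delta=DD_1$. It is zero for $j<k$. The map $\pi_j$ is the pullback along the map $V_j\to V$ given by $f_1=D_1\alpha$, $g_1=D_1\beta$, $x=E\alpha$, and $y=E\beta$.

In case (I), $V$ is an affine space. In case (II), project $V$ to the $n$-dimensional affine space of triples $(D,x,g_1)$. This exhibits $V$ as the scheme of factorizations of $xg_1$ into two monic factors of given degrees. Such a scheme is finite and flat over the base, and it is \'etale where $xg_1$ has distinct roots. So $V$ is Cohen-Macaulay of dimension $n$ and reduced.

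Every point of $V$ comes from some $V_j$. Indeed, take $D_1=\gcd(f_1,g_1)$. In case (II), the equation $x\beta=y\alpha$ with $\alpha$ and $\beta$ coprime then produces $E$. Since $V$ is reduced, we get $\FF_{-1}=0$. It remains to compute $\pi_j(\FF_j)$ in degree $k\le j$.

At a point of $V_j$ where $\alpha$ and $\beta$ have a common root, we can move that root into $D_1$ and $E$. This gives a point of $V_{j+1}$ with the same image in $V$. So every element of $\pi_j(\FF_j)$ vanishes wherever $\Res(\alpha,\beta)$ does. This resultant is squarefree, so it divides every element of $\pi_j(\FF_j)$.

Conversely, let $\varphi$ be a polynomial function on $V_j$. Write $\lfloor\,\cdot\,\rfloor$ for the polynomial part of a quotient, and set
\[
\widetilde\varphi=\sum_{f_1=D_1\alpha}\varphi\big(D,D_1,\alpha,\lfloor g_1/D_1\rfloor,\lfloor x/\alpha\rfloor\big)\,\frac{\Res(\alpha,g_1)}{\Res(\alpha,D_1)} .
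\]
The sum runs over the ways of giving $j-k$ of the roots of $f_1$ to $D_1$ and the rest to $\alpha$. It is symmetric in these roots, and its product with their Vandermonde determinant is a polynomial. Hence $\widetilde\varphi$ is a polynomial in the coefficients of $D,f_1,g_1,x$.

At a general point of $V_i$, the roots of $f_1$ are distinct and exactly $i-k$ of them are roots of $g_1$. A term of the sum vanishes unless all of these are given to $D_1$. So $\pi_i(\widetilde\varphi)=0$ for $i>j$. For $i=j$ one term survives, and $\pi_j(\widetilde\varphi)=\Res(\alpha,\beta)\varphi$.
\end{proof}

\begin{lemma}
\label{acyclic}
The complexes $(G,\varepsilon\wedge)$ and $(G,d)$ are acyclic.
\end{lemma}

\begin{proof}
For $j\ge1$, the complex $\KK(S_j;\Delta)$ is the exterior algebra of a free module which has $\varepsilon$ as a basis element, so it is exact. For $j=0$ it is concentrated in degree zero. Therefore Lemma~\ref{filtration} shows that $\KK(S;f,g)$ is acyclic in case (I).

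In case (II), consider the maps of complexes
\[
\KK(Q[\omega];f,g,\omega)\to\KK(S_j[\omega];\Delta,\omega).
\]
By Lemma~\ref{exterior}, in degree $k$ they are obtained from the $\pi_j$ by adjoining the coefficients of $\omega/D$ as free variables on both sides. So their kernels filter $\KK(Q[\omega];f,g,\omega)$ as in Lemma~\ref{filtration}. The successive quotients are
\[
\Res(\alpha,\beta)\cdot\KK(S_j[\omega];\Delta,\omega)\cong\KK(\CC[\Delta,\omega];\Delta,\omega)\otimes_\CC\CC[\alpha,\beta,E].
\]
These are acyclic by case (I), since $\deg\omega=n-1>j$. Hence $\KK(Q[\omega];f,g,\omega)$ is acyclic.

Now impose the equations $af=x'$, $bg=y'$, and $u_1=0$. There are $(a-1)+(b-1)+1=n$ of them, each homogeneous of positive weight. They turn $xg-yf$ into $w/ab$, so they cut $Q$ down to $A$ and cut $\KK^k(Q;f,g)$ down to $A_k$. The ring $\KK^k(Q;f,g)$ is Cohen-Macaulay of dimension $n$, and $A_k$ is finite dimensional. So the equations form a regular sequence on $\KK^k(Q;f,g)$, and hence on its polynomial extension $\KK^k(Q[\omega];f,g,\omega)$. By Lemma~\ref{basic}(1), the complex $\KK(A[\omega];x',y',\omega)$ is acyclic. By Lemma~\ref{graded-forms}(3), this complex is $(G,\varepsilon\wedge)$.

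Finally, each summand $\mm^p\Omega/\mm^{p+1}\Omega$ of $G$ is finite dimensional. Multiplication by $u_2/a$ is nilpotent on it, and the commutator of $d$ with this operator is $\varepsilon\wedge$. Lemma~\ref{deform} shows that $(G,d)$ is acyclic.
\end{proof}

\section{The kernel of the differential}
\label{Kernel}

The functions $f\in\OO$ with $df=0$ are those with $\partial f\in N$. In singularity theory they form the \term{ramification module} of the map $(c_1,\dots,c_n)$; see \cite{Ishikawa}. We will show that this module is $R$, and that it meets $I^p$ in exactly $\mm^p$. The first lemma controls orders of vanishing.

\begin{lemma}
\label{order}
Let $p\ge1$. If $f\in I^p$ and $df=0$, then $\partial f\in I^{p-1}N$.
\end{lemma}

\begin{proof}
Since $I^p=\mm^p\OO$, the Leibniz rule gives $\partial f\in I^{p-1}N+I^p\Omega^1_\OO$. So it suffices to show that $N\cap I^p\Omega^1_\OO\subseteq I^{p-1}N$.

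Let $S=\CC[c_1,\dots,c_{n-1}]$, with homogeneous maximal ideal $J$. By Lemma~\ref{graded-forms}, the module $C=\Omega^1_\OO/N$ is free over $S$, and $IC=JC$. Lifting a basis gives an $S$-submodule $U$ with $\Omega^1_\OO=U\oplus N$ and $I\Omega^1_\OO\subseteq JU\oplus N$. Multiplying repeatedly by $I$ gives $I^p\Omega^1_\OO\subseteq J^pU\oplus I^{p-1}N$. Now intersect with $N$.
\end{proof}

Next we pass to the universal curve. Extend $d$ to the algebra $\Omega((z^{-1}))=\Omega((t^{-1}))$ by letting it act on the coefficients of the powers of $z$. The \term{degree} of a Laurent series is its largest exponent. It is the same in $t$ and in $z$, and $d$ does not increase it. Since $x=z^a$, we have $0=dx=\kappa(\partial x)+x'\,dt$. Therefore
\[
dt=\frac{1}{r-t}\in C((t^{-1})).
\]
Let $L$ be the subalgebra generated by $\Omega$, $t$, and $dt$. It is closed under $d$. We have $L^0=\OO[t]$ and
\[
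L^1=C[t]+\OO[t]\,dt=(r-t)^{-1}C[t].
\]

\begin{lemma}
\label{universal}
Every nonzero element of $L^2$ has degree at least $-2$. For every $p\ge0$, the complex $(I^pL,d)$ is acyclic.
\end{lemma}

\begin{proof}
Multiplication by $r-t$ is an $\OO((t^{-1}))$-linear automorphism of $C((t^{-1}))$. It extends to an automorphism of the exterior algebra $\Omega((t^{-1}))$, which carries $L$ onto $\Omega[t]$ and $dt$ to $\varepsilon$. On $2$-forms it raises degrees by at most $2$. This proves the first claim.

The same automorphism identifies $\gr L$ with $G[t]$. So the monic polynomial $x$ is a nonzerodivisor on $\gr L$, and
\[
\big(\gr L/x\gr L,\ dt\wedge\big)\cong(G,\varepsilon\wedge)\otimes_AA[t]/(x).
\]
The right side is acyclic by Lemma~\ref{acyclic}, because $A[t]/(x)$ is free over $A$. Since $dx=0$, the differential $d$ also acts on the left side. Each of its $\mm$-adic graded pieces is finite dimensional, multiplication by $t$ is nilpotent there, and the commutator of $d$ with $t$ is $dt\wedge$. By Lemma~\ref{deform}, the complex $(\gr L/x\gr L,d)$ is acyclic. Now apply both parts of Lemma~\ref{basic}, using the grading by weight.
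\end{proof}

\begin{lemma}
\label{kernel}
Let $p\ge0$. If $f\in I^p$ and $df=0$, then $f\in\mm^p$. Here $\mm^0=R$.
\end{lemma}

\begin{proof}
We may assume that $f$ is homogeneous of weight $\nu$, and we use induction on $\nu$ for all $p$ at once. The case $\nu=0$ is clear. Let $\nu>0$ and put $l=\max(p-1,0)$. By Lemma~\ref{order},
\[
\partial f=\sum_{j=1}^ng_j\,\partial c_j\qquad\text{with }g_j\in I^l .
\]
Our goal is another such expression, possibly involving more of the $c_j$, whose coefficients are killed by $d$.

Encode the coefficients in the series $P=\sum_jg_jz^{j-n-1}$. Write $[t^{-1}]$ for the coefficient of $t^{-1}$. By \eqref{variation} and the invariance of residues under a change of variable,
\begin{equation}
\label{residue}
[t^{-1}]\ P\cdot(x'\partial y-y'\partial x)=a\sum_{j\ge1}g_j\,\partial c_j .
\end{equation}
This identity holds for every Laurent series $P$ with coefficients $g_j$ in $\OO$ or in $C$. Both sides vanish when $P$ is a polynomial in $t$.

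From $\partial\partial f=0$ we get $\sum_j\partial g_j\wedge\partial c_j=0$. Contract this with $\kappa$, which kills every $\partial c_j$. The result is $\sum_jdg_j\otimes\partial c_j=0$ in $C\otimes\Omega^1_\OO$. Apply \eqref{residue} to the series $dP$, and use that the $\partial u_i$ and $\partial v_i$ form a basis. We find that
\[
[t^{-1}]\ dP\cdot(x'\eta-y'\xi)=0\qquad\text{whenever }\deg\xi\le a-2\text{ and }\deg\eta\le b-1 .
\]
The ring $C=\OO_1$ is a domain, and over its fraction field $\gcd(x',y')=t-r$. Over this field, the polynomials $x'\eta-y'\xi$ therefore include $(t-r)t^i$ for $0\le i\le n-2$. So the coefficients of $t^{-1},\dots,t^{-(n-1)}$ in $(t-r)\,dP$ vanish. This series has degree at most $0$, and its constant term is $dg_n\in I^lC$. Hence
\[
\psi=\frac{dg_n}{t-r}\in I^lL^1\qquad\text{satisfies}\qquad\deg(dP-\psi)\le-n-1 .
\]

The element $d\psi=d(\psi-dP)$ lies in $L^2$ and has degree at most $-n-1<-2$. By Lemma~\ref{universal} it is zero, and $\psi=d\varphi$ for some $\varphi\in I^l\OO[t]$. Write $P-\varphi=\sum_j\widetilde g_jz^{j-n-1}$, where $j$ is bounded above. Every $\widetilde g_j$ lies in $I^l$. Since $d(P-\varphi)$ has degree at most $-n-1$, we have $d\widetilde g_j=0$ for all $j\ge1$. Since $\varphi$ is a polynomial, \eqref{residue} gives
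\[
\partial f=\sum_{j\ge1}\widetilde g_j\,\partial c_j .
\]
Replace each $\widetilde g_j$ by its component of weight $\nu-j$. By induction $\widetilde g_j\in\mm^l$. Contracting with the weighted Euler vector field gives $\nu f=\sum_jj\,\widetilde g_jc_j$, which lies in $\mm^{l+1}\subseteq\mm^p$.
\end{proof}

\section{Tangent cones}
\label{Cones}

We can now prove the results of the introduction. Put $T=\gr_\mm R$.

\begin{proof} (of Proposition~\ref{resolution} and Theorem~\ref{polynomial})
By Lemmas~\ref{acyclic} and \ref{basic}(2), every complex $\mm^p\Omega$ is acyclic. By Lemma~\ref{kernel}, its zeroth cohomology is $\mm^p$. The case $p=0$ is the first claim of Proposition~\ref{resolution}. Lemma~\ref{basic}(2) also gives $H^0(G)=T$, so that
\begin{equation}
\label{graded-resolution}
0\to T\to G^0\to G^1\to\cdots\to G^{a-1}\to0
\end{equation}
is exact. This is the second claim.

By Lemma~\ref{graded-forms}, each $G^k$ is a finite $T$-module of depth $n-k$. Applying the depth lemma to \eqref{graded-resolution} from right to left shows that the kernel of $G^k\to G^{k+1}$ has depth at least $n-k$. In particular the $n$-dimensional ring $T$ is Cohen-Macaulay. Its Hilbert series is
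\[
\sum_k\frac{(-1)^k\,\Sch_k}{(1-q)^{n-k}}=\frac{\sum_k\Sch_k\,(q-1)^k}{(1-q)^n}.
\]
The numerator is $h_{a,b}(q)$, because the Chu-Vandermonde identity gives
\[
\sum_j\binom jk\frac1a\binom a{j+1}\binom{b-1}j=\frac1a\binom{b-1}k\binom{n-k}{a-1-k}=\Sch_k .
\]
Finally, \eqref{narayana} says that $h_{a,b}(q)={}_2F_1(1-a,1-b;2;q)$. By Euler's transformation,
\[
\sum_{p\ge1}\dim(R/\mm^p)\,q^{p-1}=\frac{h_{a,b}(q)}{(1-q)^{a+b}}={}_2F_1(a+1,b+1;2;q).
\]
The coefficients on the right are the stated products.
\end{proof}

\begin{example}
For $(a,b)=(5,8)$, the modules $G^0,\dots,G^4$ have multiplicities $99$, $231$, $189$, $63$, and $7$. The $h$-vector of $T$ is $(1,14,42,35,7)$. The stratum $\Sev(5,8)$ has dimension $14$ in $\CC^{28}$, and by Theorem~\ref{main} its tangent cone lies on $\binom{15}2-42=63$ independent quadrics.
\end{example}

Polynomial curves of degrees $(a,b)$ only see the deformations of $Y^a=X^b$ by monomials of lower weight. To reach the whole stratum, we place the singularity on a polynomial curve of larger degree.

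\begin{proof} (of Theorem~\ref{main})
Let $s$ be a large integer and let $\widetilde b=b+as$. We put tildes on the objects attached to the coprime pair $(a,\widetilde b)$. Define a closed embedding
\[
\sigma:\Spec\OO\to\Spec\widetilde\OO,\qquad(x,y)\mapsto(x,(1+x^s)y).
\]
It replaces the implicit equation $F$ by $(1+X^s)^aF(X,Y/(1+X^s))$. This operation is linear and injective, so $\sigma^*(\widetilde R)=R$. The point $\sigma(0)$ has equation
\[
F_0=Y^a-X^b(1+X^s)^a .
\]
At the origin, the curve $F_0=0$ is analytically isomorphic to $Y^a=X^b$. Its other singularities are $s$ ordinary $a$-fold points. Let $\widehat R$ be the completed local ring of $\widetilde R$ at $F_0$, with maximal ideal $\nn$.

\medskip
{\bf Step 1:} {\it The germ of $\Spec\widetilde R$ at $F_0$ is the product of $\Sev(a,b)$ and a smooth germ.}

Let $\mathbb B$ be the affine space of polynomials $Y^a-X^{\widetilde b}+(\text{monomials of lower weight})$. Each of them defines an integral affine curve. Adding one smooth point $\infty$, at which $X$ and $Y$ have poles of orders $a$ and $\widetilde b$, gives a complete curve of arithmetic genus $\widetilde\delta=(a-1)(\widetilde b-1)/2$. The subvariety $\Spec\widetilde R\subseteq\mathbb B$ consists of the rational members, that is, those whose delta invariants add up to $\widetilde\delta$.

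Near $F_0$, the space $\mathbb B$ maps to the product of the miniversal bases of the singular points. By semicontinuity of the delta invariant, $\Spec\widetilde R$ is the reduced preimage of the product of their $\delta$-constant strata. For a singularity with smooth branches, this stratum is smooth and its tangent space is the image of the conductor ideal $\mathfrak c$; see \cite{DH} and \cite[Section II.2.7]{GLS}.

Let $\Gamma$ be the complete curve of $F_0$, and let $\mathfrak t$ be its Tjurina ideal at the origin. It suffices to show that the tangent space of $\mathbb B$ surjects onto
\[
\OO_{\Gamma,0}/\mathfrak t\ \oplus\ \bigoplus_{P\ne0}\OO_{\Gamma,P}/\mathfrak c .
\]
For then the preimage of the $s$ smooth strata is smooth and maps submersively to the miniversal base of $Y^a=X^b$.

The tangent space of $\mathbb B$ is $H^0(\Gamma,\OO_\Gamma((a\widetilde b-1)\infty))$. Choose $e$, depending only on $a$ and $b$, such that $t^e\mathfrak c\subseteq\mathfrak t$ at the origin. Let $\mathcal J$ be the ideal sheaf which is $t^e\mathfrak c$ at the origin and $\mathfrak c$ elsewhere. Then $\mathcal J((a\widetilde b-1)\infty)$ is the direct image of a line bundle on the normalization $\mathbb P^1$ of degree
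\[
a\widetilde b-1-2\widetilde\delta-e=a+\widetilde b-2-e .
\]
For large $s$ its first cohomology vanishes, which gives the surjectivity.

\medskip
{\bf Step 2:} {\it The ring $\gr_\nn\widehat R$ is Cohen-Macaulay with Hilbert series $h_{a,b}(q)/(1-q)^{n+as}$.}

Let $K=\widehat R\otimes_{\widetilde R}\widetilde\Omega$. Proposition~\ref{resolution} gives $H^0(K)=\widehat R$. By Lemmas~\ref{coordinates}(3) and \ref{graded-forms}(1), the ring $K^0$ is the completion of $\widetilde\OO$ at $\sigma(0)$, and $K^k$ is Cohen-Macaulay of dimension $n+as-k$ for $k\le a-1$.

By Hensel's lemma, the polynomial $1+x(t)^s$ has roots $\theta_1,\dots,\theta_{as}\in K^0$ with distinct residues. Put $\ell_i=\widetilde y(\theta_i)$. The $\ell_i$ generate the ideal of the condition $(1+x^s)\mid\widetilde y$, which defines the image of $\sigma$. Each $x(\theta_i)$ is constant, so
\[
x'(\theta_i)\,d\ell_i=\kappa(x'\partial\widetilde y-\widetilde y'\partial x)\big|_{t=\theta_i}=0 .
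\]
As $x'(\theta_i)$ is a unit, we get $d\ell_i=0$, and hence $\ell_i\in\nn$. Since $\sigma^*(\widetilde R)=R$, the quotient $K/(\ell_1,\dots,\ell_{as})K$ is the $\mm$-adic completion of the de Rham complex $\Omega$.

Lift $c_1,\dots,c_n$ to $\nn$. Then
\[
\nn K^k=(\ell_1,\dots,\ell_{as},c_1,\dots,c_{n-k})K^k,
\]
because this holds modulo the $\ell_i$. The number of these generators is $\dim K^k$, so they form a regular sequence. By \eqref{ulrich}, the forms $\ell_i^*$ are a regular sequence on each term of $\gr_\nn K$, and the quotient complex is $G$.

Apply Lemma~\ref{basic}(1) once for each $\ell_i^*$. We find that the $\ell_i^*$ form a regular sequence on the graded algebra $T'=H^0(\gr_\nn K)$, with quotient $T$. So $T'$ is Cohen-Macaulay with the stated Hilbert series. Since $T$ is generated by $\mm/\mm^2$, the algebra $T'$ is generated by classes of elements of $\nn$.

It remains to identify $T'$ with $\gr_\nn\widehat R$. The class of an element of $\widehat R\cap\nn^pK^0$ lies in the degree $p$ part of $T'$, so it is also the class of an element of $\nn^p$. Thus
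\[
\widehat R\cap\nn^pK^0=\nn^p+(\widehat R\cap\nn^{p+1}K^0).
\]
Iterating and using the Artin-Rees lemma gives $\widehat R\cap\nn^pK^0=\nn^p$. Therefore $\gr_\nn\widehat R=T'$.

\medskip
By Step 1, the ring $\gr_\nn\widehat R$ is a polynomial extension of the coordinate ring of the tangent cone of $\Sev(a,b)$. Since $\dim\Sev(a,b)=\delta$, the theorem follows from Step 2.
\end{proof}

For the corollary, we define
\[
\overline T(a,b)=T/(c_1^*,\dots,c_b^*),
\]
and we let $\HH(a,b)$ be the degree zero part of its $(a-1)$-st local cohomology at the homogeneous maximal ideal.

\begin{proof} (of Corollary~\ref{duality})
Since $n-k\ge b$ for $k\le a-1$, the sequence $c_1^*,\dots,c_b^*$ is regular on every $G^k$. By Lemma~\ref{basic}(1) it is regular on $T$. So $\overline T(a,b)$ is Cohen-Macaulay with Hilbert series $h_{a,b}(q)/(1-q)^{a-1}$, which is that of $\CC[\Ass(a,b)]$. Moreover, \eqref{graded-resolution} induces a resolution of $\overline T(a,b)$ by the modules $A_k[c_{b+1}^*,\dots,c_{n-k}^*]$.

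For $k<a-1$ these modules involve at least one variable, so their local cohomology lives in negative degrees. The connecting maps therefore give an isomorphism $\HH(a,b)\cong A_{a-1}$.

The ring $\OO_{a-1}$ describes the curves with the largest possible number of cusps. They satisfy $y'=\frac bax'\beta$ for a monic polynomial $\beta$ of degree $b-a$. On such a curve $w=bx'(x\beta-y)$, so $A_{a-1}$ is cut out by the equation $y=x\beta$. Eliminating $y$ leaves
\[
ax\beta'=(b-a)x'\beta ,
\]
which defines $A(a,b-a)$. The substitution $(x,\beta)\mapsto(x,x\beta)$ used here is a chart of the blowup of the origin.

The tangent line to such a curve at time $t$ is
\[
Y=\tfrac ba\,\beta X-\tfrac{b-a}a\,y^\vee,\qquad\text{where}\quad y^\vee=\frac{bx\beta-ay}{b-a}.
\]
After rescaling coordinates, the dual curve is thus $(\beta,y^\vee)$. These polynomials are monic of degrees $b-a$ and $b$, and $(y^\vee)'=\frac b{b-a}\beta'x$. So the dual curve also has the largest possible number of cusps, with the roles of $x$ and $\beta$ exchanged. The equation $y=x\beta$ is equivalent to $y^\vee=x\beta$. Hence duality induces the isomorphism $A(a,b-a)\cong A(b-a,a)$ which swaps $x$ and $\beta$. This ring is an Artinian complete intersection, so its residue pairing is perfect.
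\end{proof}

\begin{example}
The complex $\Ass(3,5)$ is a connected graph with $6$ vertices and $7$ edges, and its Alexander dual $\Ass(2,5)$ consists of $3$ points. Both have two-dimensional reduced cohomology. The curves $(t^3,t^5)$ and $(t^2,t^5)$ are projectively dual. For $x=t^3+u_2t+u_3$ and $\beta=t^2+v$, the equation $3x\beta'=2x'\beta$ reads $3v=2u_2$ and $u_3=u_2v=0$. So $\HH(3,5)\cong\HH(2,5)\cong\CC[u_2]/(u_2^2)$.
\end{example}

\section{Closing remarks}
\label{Closing}

The rings $\overline T(a,b)$ and $\CC[\Ass(a,b)]$ are Cohen-Macaulay with the same Hilbert series. They are not isomorphic for $a\ge2$, since the first is nonreduced. We do not know whether the face ring admits a flat degeneration to $\overline T(a,b)$. We have also not constructed a canonical map between $\HH(a,b)$ and $\widetilde H^{a-2}(\Ass(a,b))$. Corollary~\ref{duality} is therefore a parallel to the duality of \cite{Rhoades} and does not reprove it. A monomial basis for an Artinian reduction of $\overline T(a,b)$, indexed by rational Dyck paths and graded by valleys, would be a first step toward such a map.

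Up to normalization, $h_{a,b}$ is the lowest coefficient of the HOMFLY polynomial of the $(a,b)$ torus knot in its Conway variable; compare \cite{GORS}. One may ask how the Hilbert-Samuel function of the $\delta$-constant stratum of an arbitrary branch relates to the HOMFLY polynomial of its knot. Our proof uses weighted homogeneity twice, in the definition of $w$ and at the end of Lemma~\ref{kernel}, so the answer may depend on the analytic type of the branch.

Rhoades \cite{Rhoades} also asked for rational associahedra attached to other reflection groups $W$. Combinatorial models for rational Catalan objects in general type have since been developed \cite{GLTW,DW,Chataland}. In our construction the polynomial $x$ ranges over the orbit space of the symmetric group. It would be interesting to build an analog of $\overline T(a,b)$ from the orbit space of any $W$. The $h$-vector of a standard graded Cohen-Macaulay algebra is always the $h$-vector of a shellable complex \cite{Stanley}, so this would give an algebraic approach to his question.

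\end{document}
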